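# The cyclicity of monodromic tangential singularities up to a logarithmic factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound from both sides the number of crossing limit cycles that bifurcate from an arbitrary analytic $(2k^+,2k^-)$-monodromic tangential singularity of a planar Filippov system, with $k^-\le k^+$. The first integrals of the two vector fields define a plane branch, whose Puiseux exponents give a sequence of divisors $e_j$ of $2k^-$. We prove that the cyclicity lies between $\sum\log e_j$ and $\sum(\log e_j)^2$, up to absolute constant factors and additive terms that depend only on $k^-$. Hence the Puiseux exponents, rather than the Lyapunov coefficients, govern the cyclicity, and a focus of finite order can have infinite cyclicity. The upper bound rests on the subharmonicity of an entropy that measures how the sheets of a curve cluster. It also replaces the factor $n$ by $\log^2n$ in the leading term of the Bézout bound for real zeros of Abelian integrals in dimension zero.

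## 1. Introduction

The *cyclicity* of a monodromic singularity is the largest number of limit cycles that small perturbations can create near it. For a nondegenerate focus of an analytic vector field, it is determined by the index of the first non-vanishing Lyapunov coefficient. Filippov systems [9] have further monodromic singularities, formed by two tangencies with the switching line. A perturbation can split these tangencies, so the Lyapunov coefficients see only part of the bifurcation.

The case of two folds was studied by Filippov [9] and by Coll, Gasull and Prohens [5]. For tangencies of any multiplicity, Novaes and Silva obtained a recursion for the Lyapunov coefficients in [14]. In [15], they showed that a $(2k,2k)$-monodromic tangential singularity with $V_2\ne0$ has cyclicity at least $k$. Fang and Chen [8] constructed limit cycles near loops through tangencies of high multiplicity.

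The related upper bounds count complex solutions. Li and Llibre [12] bounded by $[n^2/2]$ the number of two-piece limit cycles of piecewise Hamiltonian systems of degree $n$, a class in which Ascoli and Novaes [1] found about $n\log n$ limit cycles. For Abelian integrals in dimension zero, Gavrilov and Movasati [10] proved a Bézout bound and suggested that the number of real zeros is much smaller.

In this paper we bound the cyclicity of every analytic monodromic tangential singularity from both sides. The leading terms of the two bounds differ by a logarithm of the smaller multiplicity. The singularities are defined in Section 1.1, their invariants in Section 1.2, and the results are stated in Section 1.3.

### 1.1. Monodromic tangential singularities

Let $Z$ be the Filippov system equal to $Z^\pm=(X^\pm,Y^\pm)$ on $\pm y>0$, where $Z^\pm$ are real analytic near the origin. The origin is a *$(2k^+,2k^-)$-monodromic tangential singularity* if
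$$X^+(0,0)X^-(0,0)<0,\qquad \frac{Y^\pm(x,0)}{X^\pm(x,0)}=\mp c^\pm x^{2k^\pm-1}+O(x^{2k^\pm}),\quad c^\pm>0 .$$
After a reflection, we assume $k^-\le k^+$.

The two flows define half-return maps $\varphi^\pm$ on $\Sigma=\{y=0\}$. Up to a common sign, the Lyapunov coefficients $V_i$ are the Taylor coefficients of $\varphi^+-\varphi^-$. The origin is a *focus of order $\ell$* if $V_{2\ell}$ is the first one that does not vanish (see [14]).

We define $\operatorname{Cycl}(Z)$ as the least $N\le\infty$ with the following property. For every small complex neighborhood $\Omega$ of the origin, there is a real neighborhood in which all real analytic systems sufficiently close to $Z$, uniformly on $\Omega$, have at most $N$ crossing limit cycles. This covers all analytic unfoldings, including those of [15].

### 1.2. The associated plane branch

Let $H^\pm$ be the first integral of $Z^\pm$ with $H^\pm(0,y)=\pm y$, and put
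$$F(x)=H^-(x,0),\qquad G(x)=H^+(x,0),\qquad n=2k^- .$$
Both functions have a minimum at $0$, of orders $2k^-$ and $2k^+$ respectively. Choose the coordinate $t$ on $\Sigma$ in which $F=t^n$, write $G=\sum g_lt^l$, and define
$$e_j=\gcd\big(n,\{l\le j:\ g_l\ne0\}\big),\qquad \beta=\#\{j\ge0:\ e_j>1\}.$$
Thus $e_j$ is the number of $n$-th roots of unity $\zeta$ with $G(\zeta t)-G(t)=O(t^{j+1})$. The sequence drops at the Puiseux characteristic exponents of the branch $(F,G)$, and $\beta$, when finite, is the last of them. Plane branches were used in a similar way for Liénard systems by Borodzik and Żołądek [3].

The Lyapunov coefficients detect only $\zeta=-1$. Indeed, $\varphi^-(t)=-t$ and $G\circ\varphi^+=G$. So, for a focus of order $\ell$,
$$\text{the least odd exponent of $G$ is } 2k^++2\ell-1. \tag{1}$$

### 1.3. Main result

**Theorem A.** *There are an absolute constant $C$, and constants $C_{k^-}$ depending only on $k^-$, such that every analytic $(2k^+,2k^-)$-monodromic tangential singularity with $k^-\le k^+$ satisfies*
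$$\frac14\sum_{j\ge0}\log_2e_j-6k^-\ \le\ \operatorname{Cycl}(Z)\ \le\ C\sum_{j\ge0}(\log_2e_j)^2+C_{k^-}.$$

The second sum is at most $\log_2(2k^-)$ times the first. For comparison, counting complex solutions gives the $\delta$-invariant of the branch, $\frac12\sum_{j\ge1}(e_j-1)$. The upper bound replaces $e_j$ by $\log^2e_j$, and the lower bound shows that one logarithm is necessary.

**Corollary B.**

*(a) The cyclicity is finite if and only if $\beta<\infty$. All foci of type $(2k^+,2k^-)$ have finite cyclicity if and only if $\gcd(k^+,k^-)$ is a power of two.*

*(b) If $\gcd(k^+,k^-)$ is a power of two, a focus of order $\ell$ has $\beta=2k^++2\ell-1$ and*
$$\tfrac14\beta-6k^-\le\operatorname{Cycl}(Z)\le C\beta\log_2^2(2k^-)+C_{k^-}.$$

*(c) If $V_2\neq0$, then*
$$\tfrac12k^+\log_2(2k^-)-6k^-\le\operatorname{Cycl}(Z)\le 3Ck^+\log_2^2(2k^-)+C_{k^-}.$$

The method also applies to the problem of Gavrilov and Movasati, whose bound in the following setting is $(n-1)(d-1)/2$. For bounds linear in $d$ for ordinary Abelian integrals, see [2].

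**Corollary C.** *Let $F,G$ be real polynomials of degrees $n\ge2$ and $d$, and let $a(h),b(h)$ be real branches of $F^{-1}$ on an interval without critical values. Then $G(a(h))-G(b(h))$ either vanishes identically or has at most $Cd\log^2n+C_n$ distinct zeros there, with $C$ absolute.*

**Remark 1.** Two questions remain open. We do not close the logarithmic gap in Theorem A. Also, $C_{k^-}$ comes from a compactness argument and is not explicit. The upper bound is therefore informative when $\beta$ is large compared with $k^-$, that is, for foci of high order or tangencies of very different multiplicities. For $k^+=k^-$ and $V_2\ne0$, it gives only finiteness.

**Example 1.** Take $Z^+=(1,-G'(x))$ and $Z^-=(-1,-2kx^{2k-1})$, so that $F=x^{2k}$.

- For $k=3$ and $G=x^6+x^9$, the origin is a focus with $V_4\ne0$. Since $e_j\ge3$ for all $j$, its cyclicity is infinite.
- For $k$ a power of two and $G=x^{2k}+x^{2k+2\ell-1}$, the cyclicity is at least $\frac\ell2\log_2(2k)-6k$.
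- Adding $x^{2k+2}$ to this last $G$ gives a focus of the same type and order. Its cyclicity is at most $2C\ell$ plus a constant depending on $k$.

The main work is the upper bound. Limit cycles are real crossings of two of the $n$ sheets of the curve $(F,G)$, and the logarithmic distances between sheets nearly form an ultrametric. We attach to it an entropy $\Psi$, show that $\Psi$ is subharmonic up to a small error, and show that its Laplacian dominates the real crossings. The total mass is then read off from the Puiseux exponents.

Several ideas are borrowed. Passing from holomorphic functions to subharmonic limits comes from Eremenko and Sodin [6]. The passage from submodularity to convexity is due to Lovász [13]. In Section 2.4 we use Petrov's form of the argument principle [16]. The lower bound adapts the doubling of Christopher and Lloyd [4], used for piecewise systems in [1].

## 2. Proof of the main result

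In Section 2.1 we state the central estimate, Proposition 1, and Section 2.2 gives the properties of $\Psi$. The estimate is proved on discs in Section 2.3 and on annuli in Section 2.4, and assembled in Section 2.5. Section 2.6 constructs limit cycles, and Section 2.7 concludes. Throughout, $C_n$ and the constants in $O(\cdot)$ depend only on $n$.

### 2.1. Curves with $n$ sheets

An *$n$-sheeted curve* is a pair $(F,G)$ of holomorphic functions on a simply connected domain symmetric about $\mathbb R$, both real on $\mathbb R$, such that $F$ is a proper map of degree $n\ge2$ onto a disc $D$ centered at $0$. Over a disc without critical values, $F$ has inverse branches $t_1,\dots,t_n$, called *sheets*. Put
$$w_i=G\circ t_i,\qquad u_{ij}=\log|w_i-w_j|.$$
The curve has *valence $p\ge1$* if, on every such disc, each $w_i-w_j$ with $i\ne j$ takes every value at most $p$ times.

A *pairing* is a choice, on each interval of real regular values, of pairs of real sheets, with each sheet in at most two pairs. For a test function $\chi\ge0$, let $N(\chi)$ be the sum of $\chi(h)$ over all chosen pairs $(a,b)$ and real regular values $h$ with $w_a(h)=w_b(h)$.

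For a symmetric array $u=(u_{ij})_{i\ne j}$, let $v_1(i)\le\dots\le v_{n-1}(i)$ be the entries of its $i$-th row. For a function $f$ with $f(0)=0$, set
$$\langle f,u\rangle_i=\sum_{r=1}^{n-1}\big(f(\log(r+1))-f(\log r)\big)\,v_r(i).$$
Define
$$\Psi(u)=\sum_{i=1}^n\langle W,u\rangle_i,\qquad W(x)=x^2+3x .$$
The function $\Psi(h):=\Psi(u(h))$ does not depend on the numbering of the sheets. It is locally integrable and locally bounded above on $D$.

Fix a smooth nonincreasing function $\kappa$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and let
$$\chi_{c,s}(h)=\kappa(\log|h-c|-s).$$
We call $(c,s)$ *admissible* if:

- the disc $|h-c|<e^{s+10}$ lies in $D$;
- the set $K$ of critical values in this disc is nonempty and lies in $|h-c|\le e^{s-10}$;
- either $c$ is the real part of a point of $K$, or $c\in K$ and the disc misses $\mathbb R$.

**Proposition 1.** *There is an absolute constant $C_0$ with the following property. For every $n$ and $\varepsilon>0$ there is $C(n,\varepsilon)$ such that every $n$-sheeted curve of valence $p$, with any pairing and any admissible $(c,s)$, satisfies*
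$$N(\chi_{c,s})\le C_0\int\Psi\,\Delta\chi_{c,s}+\varepsilon p+C(n,\varepsilon).$$

Write $\mathcal D(\chi)=N(\chi)-C_0\int\Psi\Delta\chi$, which is additive in $\chi$. Since the valence may always be increased, it suffices to prove
$$\limsup\mathcal D(\chi_{c,s})/p\le0$$
along every sequence of curves with $n$ fixed and $p\to\infty$. We write this as $\mathcal D\le o(p)$. In Sections 2.3–2.5 all objects depend on such a sequence, and we pass to subsequences freely.

### 2.2. The cluster entropy

Call an array $u$ an *ultrametric* if $u_{il}\le\max(u_{ij},u_{jl})$ for all distinct $i,j,l$. The relation $u_{ij}\le\tau$ then defines a partition $\Pi_u(\tau)$ of $\{1,\dots,n\}$.

Suppose that $u_{ij}=\log|w_i-w_j|$ for some complex numbers $w_i$. Let $\hat u_{ij}$ be the minimum, over chains from $i$ to $j$, of the largest entry along the chain. Then $\hat u$ is an ultrametric, and
$$u-\log n\le\hat u\le u. \tag{2}$$

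Let $\tau_0=\frac12\log2$ and $\theta_q(x)=1-\kappa(x/\tau_0-q)$, for integers $q\ge0$ with $(q+1)\tau_0\le\log n$. The *levels* of the sheet $i$ are
$$\Lambda_{iq}(u)=\langle\theta_q,u\rangle_i .$$

**Lemma 1.** *If $u$ is an ultrametric and $a\neq b$, then $u_{ab}=\Lambda_{iq}(u)$ for some $q$ and some $i\in\{a,b\}$.*

*Proof.* The sets $A=\{a\}\cup\{j:u_{aj}<u_{ab}\}$ and $B=\{b\}\cup\{j:u_{bj}<u_{ab}\}$ are disjoint. Say $m=|A|\le|B|$. Since $u_{aj}=u_{ab}$ for $j\in B$, we have $v_r(a)=u_{ab}$ for $m\le r<2m$. Choose $q$ with $[q\tau_0,(q+1)\tau_0]\subset[\log m,\log2m]$. Then $\Lambda_{aq}$ is an average of these entries. ∎

The derivatives of the $\theta_q$ have disjoint supports, up to endpoints. So there is an absolute $\eta>0$ such that, for any signs $\sigma_{iq}=\pm1$, the functions $\omega_i=\eta\sum_q\sigma_{iq}\theta_q$ satisfy $|\omega_i'|,|\omega_i''|\le\frac12$. We fix $C_0=7/\eta$ and put
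$$\Psi_\sigma=\Psi+\eta\sum_{i,q}\sigma_{iq}\Lambda_{iq}.$$
Each $\Psi_\sigma$ is a combination of the $v_r(i)$ with nonnegative coefficients, and $\Psi$ is the average of the $\Psi_\sigma$.

**Lemma 2.** *For any family of ultrametrics $u^\alpha$, the function*
$$\varphi=(\varphi_\alpha)\longmapsto\Psi_\sigma\Big(\sup_\alpha(u^\alpha+\varphi_\alpha)\Big)$$
*is convex on the set where the supremum has finite entries.*

*Proof.* By monotone approximation, we may assume that the family and its entries are finite. Denote the function by $\psi(\varphi)$, and the ultrametric inside it by $u^\varphi$. For a partition $\Pi$, let $\Pi(i)$ be the block of $i$ and
$$S(\Pi)=\sum_i(W+\omega_i)(\log|\Pi(i)|).$$
For $T$ larger than all entries of an ultrametric $u$,
$$\Psi_\sigma(u)=T\,S(\text{one block})-\int_{-\infty}^TS(\Pi_u(\tau))\,d\tau .$$

At each height $\tau$, the partition of $u^{\max(\varphi,\varphi')}$ is the common refinement of those of $u^\varphi$ and $u^{\varphi'}$. The partition of $u^{\min(\varphi,\varphi')}$ is coarser than both. Lemma 4 in Appendix A therefore gives
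$$\psi(\max(\varphi,\varphi'))+\psi(\min(\varphi,\varphi'))\le\psi(\varphi)+\psi(\varphi').$$
Moreover, adding $t$ to every $\varphi_\alpha$ adds a fixed multiple of $t$ to $\psi$.

Both properties survive mollification. They say that the Hessian has nonpositive off-diagonal entries and zero row sums, so it is positive semidefinite. ∎

### 2.3. The estimate away from the critical values

**Proposition 2.** *Suppose that, in a rescaled coordinate $(h-c)/\rho$, the test functions $\chi\ge0$ converge in $C^2$ and are supported in a fixed compact set. Suppose that a fixed neighborhood of this set lies in $D$ and contains no critical values, and that either $c\in\mathbb R$ or the set misses $\mathbb R$. Then $\mathcal D(\chi)\le o(p)$.*

*Proof.* By a partition of unity and a rescaling, we may assume that $\chi$ is supported in the unit disc $B$ and that the sheets are holomorphic on $3B$. Either the diameter $(-1,1)$ corresponds to real values, or $N(\chi)=0$.

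*Step 1: limits.* By Lemma 5 in Appendix B, there are constants $c_{ij}$ such that $(u_{ij}-c_{ij})/p$ is bounded in $L^1(3B)$. By the compactness theorem for subharmonic functions [11, Theorem 4.1.9], we may assume that these functions converge in $L^1_{loc}$ to subharmonic functions $U_{ij}$.

We may also assume that all $(c_{ij}-c_{lm})/p$ converge in $[-\infty,\infty]$. Then, for every finite array $U$, the increment of $v_r(i)$ from $(c_{ij})$ to $(c_{ij}+pU_{ij})$, divided by $p$, has a limit. This limit is $1$-Lipschitz in $U$, and it always equals one of finitely many functions $U_{ij}+\text{const}$.

Taking linear combinations gives limit functionals $\Psi^\infty$, $\Psi^\infty_\sigma$ and $\Lambda^\infty_{iq}$. After subtracting constants and dividing by $p$, the functions $\Psi(h)$ and $\Lambda_{iq}(u(h))$ converge in $L^1(B)$ to
$$\Phi=\Psi^\infty(U),\qquad L_{iq}=\Lambda^\infty_{iq}(U).$$

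*Step 2: $\Psi_\sigma^\infty(U)$ is subharmonic.* For $h\in B$, let
$$U_{ij}^\lambda(h)=\max_{|z|\le2}\big(U_{ij}(z)-\lambda|z-h|^2\big).$$
This function is semiconvex, and it decreases to $U_{ij}$ as $\lambda\to\infty$. For large $\lambda$ the maximum is attained with $|z-h|\le\frac12$. Then $U^\lambda_{ij}$ is a supremum of translates of $U_{ij}$ minus constants, so it is subharmonic.

Consider the ultrametrics
$$\hat u^\lambda(h)=\sup_{|z|\le2}\big(\hat u(z)-\lambda p|z-h|^2\big).$$
By (2), Hartogs' lemma and the $L^1$ convergence, $(\hat u^\lambda_{ij}-c_{ij})/p\to U^\lambda_{ij}$ pointwise. The weights $\lambda p(|h|^2-|z-h|^2)$ are affine in $h$. By Lemma 2, $\Psi_\sigma(\hat u^\lambda(h))$ becomes convex after adding a fixed multiple of $\lambda p|h|^2$. Hence $\Psi^\infty_\sigma(U^\lambda)$ is semiconvex.

At every point, $\Psi_\sigma^\infty(U^\lambda)$ equals one of finitely many functions
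$$\sum m_{ij}U^\lambda_{ij}+\text{const},\qquad m_{ij}\ge0,$$
all of them semiconvex and subharmonic. By Aleksandrov's theorem [7, §§6.3–6.4], a semiconvex function has a second-order expansion almost everywhere. This expansion gives the absolutely continuous part of its distributional Hessian, and the singular part is nonnegative.

Two such expansions agree at density points of the set where the two functions coincide. So both parts of $\Delta\Psi^\infty_\sigma(U^\lambda)$ are nonnegative. Letting $\lambda\to\infty$ proves the claim.

Since the claim holds for all signs $\sigma$, each $\Delta L_{iq}$ is a measure, and
$$\eta\sum_{i,q}|\Delta L_{iq}|\le\Delta\Phi. \tag{3}$$
This finishes the proof when $N(\chi)=0$.

*Step 3: real zeros.* Write $h=x+iy$, and let $(a,b)$ be a chosen pair. By Lemma 1 and (2), at almost every point $U_{ab}$ equals one of the functions $L_{aq}$, $L_{bq}$, plus one of finitely many constants. These functions belong to $W^{1,1}_{loc}$, so their gradients agree almost everywhere on the coincidence sets. Thus
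$$|\partial_yU_{ab}|\le\sum_q\big(|\partial_yL_{aq}|+|\partial_yL_{bq}|\big)\quad\text{a.e.}$$
The sheets $a,b$ are real, so $U_{ab}$, $L_{aq}$ and $L_{bq}$ are even in $y$. Lemma 6 in Appendix B gives
$$\int_{\mathbb R}\chi\,d\Delta U_{ab}\le\sum_q\int_{\mathbb R}\chi\,d\big(|\Delta L_{aq}|+|\Delta L_{bq}|\big).$$

Each zero of $w_a-w_b$ carries mass at least $2\pi$ for $\Delta u_{ab}$. Also, $\Delta u_{ab}/p\to\Delta U_{ab}$ weakly, and $\mathbb R$ is closed. Summing over the pairs and using (3), we get
$$\limsup\frac{N(\chi)}p\le\frac1{\pi\eta}\int\chi\,d\Delta\Phi=\frac1{\pi\eta}\lim\frac1p\int\Psi\Delta\chi .\qquad∎$$

### 2.4. The estimate on annuli

The critical values may collide at unrelated rates, so we also need an estimate on annuli of unbounded modulus.

**Proposition 3.** *Let $s_1\le s_2$. Suppose that the annulus $s_1-10<\log|h-c|<s_2+10$ lies in $D$ and contains no critical values, and that either $c\in\mathbb R$ or the annulus misses $\mathbb R$. Then $\mathcal D(\chi_{c,s_2}-\chi_{c,s_1})\le o(p)$.*

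*Proof. Step 1: a convex model.* In the variable $z=s+i\vartheta=\log(h-c)$, we have expansions
$$w_i=\sum_{\alpha\in\mathbb Z/n!}a_{i\alpha}e^{\alpha z}.$$
The shift $z\mapsto z+2\pi i$ acts on the sheets by a permutation $\tau$. Let $m_i$ be the length of the cycle of $i$.

Let $u^\alpha$ be the ultrametric that (2) attaches to the points $a_{1\alpha},\dots,a_{n\alpha}$, and put
$$u^*(s)=\max_\alpha(u^\alpha+\alpha s).$$
This is a $\tau$-invariant ultrametric with convex, piecewise linear entries. Cauchy's inequality and summation of a geometric series give, for any affine function $l$,
$$u^*_{ij}(s)\le\max_\vartheta u_{ij}(s+i\vartheta),\qquad u^*_{ij}\le l\text{ on }[s-1,s+1]\ \Longrightarrow\ u_{ij}(s+i\vartheta)\le l(s)+C_n. \tag{4}$$

Apply Lemma 5 along a chain of overlapping discs. On each strip $|s-s_0|\le2$, it shows that $u_{ij}$ is at most a constant plus $O(p)$, and that it comes within $O(p)$ of that constant near $s=s_0$. By (4) and convexity, the slopes of $u^*_{ij}$ on $[s_1-7,s_2+7]$ are $O(p)$.

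Let $\Psi^*=\Psi(u^*)$. By Lemma 2, every $\Psi_\sigma(u^*)$ is convex. Hence, as measures,
$$\eta\sum_{i,q}|\Lambda_{iq}(u^*)''|\le(\Psi^*)''. \tag{5}$$
The function $\Theta=\Psi^*+\sum u_{ij}^*$ is convex, and the total increase of its slope is $O(p)$.

*Step 2: light intervals.* Call $[r_1,r_2]\subset[s_1,s_2]$ *$\varepsilon$-light* if, for each $r$ in it, $\Theta'$ increases by at most $\varepsilon p$ on $[r-5,r+5]$. Put $\chi=\chi_{c,r_2}-\chi_{c,r_1}$ and $E=\varepsilon p+1$. We claim that, on such an interval,
$$\mathcal D(\chi)\le O(E). \tag{6}$$

Let $l$ be a supporting line of $u^*_{ij}$ at $r\in\{r_1,r_2\}$. By (4), the periodic subharmonic function $u_{ij}-l$ is at most $O(E)$ for $|s-r|\le4$, and it is nonnegative somewhere on $s=r$. It follows that
$$\|u_{ij}-u^*_{ij}\|_{L^1(|s-r|\le3,\ 0\le\vartheta\le2\pi n!)}=O(E). \tag{7}$$

Let $I=[r_1-3,r_2+3]$, and let $T_i$ be the sum over $q$ of the total variation of $\Lambda_{iq}(u^*)'$ on $I$. Then $T_{\tau i}=T_i$. Up to $O(E)$, (7) shows that $\int\Psi\Delta\chi$ is $2\pi$ times the increase of $(\Psi^*)'$ on $I$. So (5) gives
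$$2\pi\eta\sum_iT_i\le\int\Psi\Delta\chi+O(E). \tag{8}$$
This proves (6) when the annulus misses $\mathbb R$. From now on, $c$ is real.

Let $o_{ij}$ be the increase of the slope of $u^*_{ij}$ on $I$. By Lemma 1, each slope of $u_{ij}^*$ is a slope of a level of $i$ or of $j$. Consecutive slopes differ by at most $\varepsilon p$. The slopes of each level lie in an interval whose length is at most their total variation. Therefore
$$o_{ij}\le T_i+T_j+O(E). \tag{9}$$

We now apply the argument principle on rectangles in the $z$-plane. We average their vertical sides, with smooth densities, over $[r_1-1,r_1]$ and $[r_2+1,r_2+2]$. For $w_i-w_j$ and a rectangle of height $2\pi m$ with $m\le n$, (7) shows that the vertical sides contribute $m\,o_{ij}+O(E)$ to the number of zeros. If $w_i-w_j$ has period $2\pi im$, this is the whole count.

Let $(a,b)$ be a chosen pair on the ray $\vartheta=0$, with $m_a\le m_b$, and let $b'=\tau^{m_a}b$. If $b'=b$, then $w_b-w_a$ has period $2\pi im_a$, and it has at most $m_ao_{ab}+O(E)$ zeros on $[r_1,r_2+1]$.

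If $b'\ne b$, use the rectangle $|\vartheta|\le\pi m_a$. The function $w_a$ is real on the horizontal sides, so
$$2i\operatorname{Im}(w_b-w_a)(s+i\pi m_a)=(w_{b'}-w_b)(s-i\pi m_a).$$
The right-hand side is not identically zero and has period $2\pi im_b$. On average, it therefore has $\nu\le m_bo_{bb'}+O(E)$ zeros on the side, counted with multiplicity.

Between two of these zeros, the argument of $w_b-w_a$ changes by at most $\pi$. A zero of $w_b-w_a$ on the side is one of them, with at least the same multiplicity, and we indent the contour there. So the two horizontal sides contribute at most $2(\nu+1)$ to the count.

In both cases, (9) and $T_{b'}=T_b$ show that the pair has at most
$$5(m_aT_a+m_bT_b)+O(E)$$
zeros on $[r_1,r_2+1]$.

Conjugation acts on the cycle of a real sheet as a reflection, so each cycle contains at most two sheets that are real on the ray. Each sheet belongs to at most two pairs. The ray $\vartheta=\pi$ is treated in the same way. Hence $N(\chi)\le40\sum_iT_i+O(E)$, and (8) gives (6).

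*Step 3: splitting the annulus.* Let $N_\varepsilon$ be the number of integers $r\in[s_1-1,s_2]$ for which $\Theta'$ increases by more than $\varepsilon p$ on $[r-6,r+6]$. Since the total increase is $O(p)$,
$$\sum_{j\ge0}2^{-j}N_{2^{-j}}\le C_n .$$
Given $J$, we can therefore choose $\varepsilon=2^{-j}$, with $J<j\le2J$, such that $\varepsilon N_\varepsilon\le C_n/J$.

Split $[s_1,s_2]$ into at most $N_\varepsilon$ intervals of length at most $1$ and at most $N_\varepsilon+1$ intervals that are $\varepsilon$-light. The number of pieces is bounded along the sequence. Apply Proposition 2 to those of the first kind and (6) to the others. This gives $\mathcal D\le O(p/J)+o(p)$, and $J$ is arbitrary. ∎

### 2.5. Proof of Proposition 1

We use induction on the number of points of $K$. Let $\rho=\max_{h\in K}|h-c|$.

Suppose that $\rho=0$. The differences of sheets are nonzero Puiseux series at $c$, so $N(\chi_{c,s'})=0$ for very negative $s'$. As $\Psi$ is bounded above near $c$, there are arbitrarily negative $s'$ with $\int\Psi\Delta\chi_{c,s'}\ge-1$. For such an $s'$, apply Proposition 3 to $\chi_{c,s}-\chi_{c,s'}$.

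Suppose that $\rho>0$, and put $s'=\log\rho+10$. Proposition 3 again handles $\chi_{c,s}-\chi_{c,s'}$. We may assume that the points of $(K-c)/\rho$ converge.

There are at least two distinct limit points. Indeed, one has modulus $1$. By the choice of $c$, either another is $0$, or two are distinct complex conjugates.

Around each limit point, choose an admissible $(c_l,s_l)$, with $e^{s_l}$ a fixed small multiple of $\rho$, so that the corresponding discs are disjoint. Take $c_l$ real when both $c$ and the limit point are real. Each disc contains fewer critical values than $K$, so $\mathcal D(\chi_{c_l,s_l})\le o(p)$ by induction. Finally, Proposition 2 applies to $\chi_{c,s'}-\sum_l\chi_{c_l,s_l}\ge0$. Adding these estimates completes the proof. ∎

### 2.6. Construction of limit cycles

Given real functions $P,Q$, call a pair $a<b$ a *node* if:

- $P(a)=P(b)>|P|$ on $(a,b)$, and $P'(a)P'(b)\ne0$;
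- $Q(a)=Q(b)$, and the two branches of the curve $(P,Q)$ are transversal there.

Nodes persist under perturbations that are $C^1$-small on compact sets.

**Lemma 3.** *For $q\ge2$ and $m\ge1$, there are monic real polynomials $P,Q$, of degrees $q$ and $m$, such that $P$ has $q$ simple real roots and $(P,Q)$ has at least $\frac m4\log_2q-\frac32q$ nodes.*

*Proof.* First let $q=2^j$, and require only $\deg Q\le m$. We obtain $\frac j2(m+1)-\frac32(2^j-1)$ nodes by induction on $j$, starting from $(t,0)$.

Take $(P,Q)$ for $j-1$ and $\lfloor m/2\rfloor$, and take $R$ such that its roots and nodes lie in $(-R,\infty)$. Consider
$$\big(P(t^2-R),\ Q(t^2-R)+\varepsilon Q_0(t)\big),$$
where $Q_0$ is odd, has degree at most $m$, and has $\lfloor(m-1)/2\rfloor$ large simple positive roots. For small $\varepsilon\ne0$, each old node gives two nodes, and each positive root $t$ of $Q_0$ gives the node $(-t,t)$. This yields the claimed count.

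In general, let $j=\lfloor\log_2q\rfloor\ge\frac12\log_2q$. Multiply $P$ by $\prod_{l=1}^{q-2^j}(1+\varepsilon t/l)$ with $\varepsilon>0$ small. If necessary, add a small multiple of $t^m$ to $Q$. Then normalize both polynomials. ∎

**Proposition 4.** *The lower bound in Theorem A holds.*

*Proof.* Assume first that $\beta<\infty$. Let $n=d_0>\dots>d_g=1$ be the values of $e_j$, and let $\beta_1<\dots<\beta_g$ be the indices where it drops. Put $n_i=d_{i-1}/d_i$. Then $\beta_1>n$, and
$$G(t)=G_0(t^n)+\sum_{i=1}^gt^{\beta_i}\gamma_i(t^{d_i}),\qquad G_0'(0)\ge0,\quad\gamma_i(0)\ne0 .$$

Take $(P_i,Q_i)$ from Lemma 3, with degrees $n_i$ and $\beta_i/d_i$. Dilate their variables successively by large factors, keeping the polynomials monic. In this way we arrange two properties.

1. Every node of $(P_i,Q_i)$ is a node of $(P_1\circ\dots\circ P_i,Q_i)$. This is possible because, after rescaling, the composition tends to a power of $P_i$.
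2. The nodes of $(P_i,Q_i)$ lie in a compact interval $J_i$, and, for $i\ge2$, $P_i$ maps $n_i$ disjoint subintervals of $J_i$ diffeomorphically onto $J_{i-1}$. This is possible because $P_i$ has $n_i$ simple real roots.

Let $S_g(t)=t$ and $S_{i-1}=P_i\circ S_i$, so that $S_i$ is monic of degree $d_i$. Each node of $(P_i,Q_i)$ lifts to $d_i$ nodes of $(S_0,Q_i\circ S_i)$. At these, $S_{i-1}$ takes equal values and $S_i$ does not, so different $i$ give different pairs.

For small $\mu>0$, and then small $r>0$, define
$$\tilde F(t)=r^nS_0(t/r),\qquad \tilde G(t)=G_0(\tilde F)+\mu\tilde F+\sum_ir^{\beta_i}Q_i(S_i(t/r))\,\gamma_i\big(r^{d_i}S_i(t/r)\big).$$
These functions are uniformly close to $F$ and $G$ on a fixed complex disc.

Consider the pairs $(a,b)$ with $S_{i-1}(a)=S_{i-1}(b)$ near one of the lifted nodes. In $\tilde G(rb)-\tilde G(ra)$, all terms preceding the $i$-th cancel. Divided by $r^{\beta_i}$, this difference tends in $C^1$ to
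$$\gamma_i(0)\big(Q_i(S_i(b))-Q_i(S_i(a))\big),$$
so its simple zero persists. Moreover, $r^{-n}\tilde G(rt)\to(G_0'(0)+\mu)S_0(t)$ in $C^1$ on compact sets. At each resulting pair, both $\tilde F$ and $\tilde G$ therefore take equal values, have nonzero derivatives, and are smaller in between.

Return to the coordinate $x$, and put
$$\tilde H^-=H^-+(\tilde F-F)(x),\qquad\tilde H^+=H^++(\tilde G-G)(x),\qquad \tilde Z^\pm=\big(X^\pm,-X^\pm\tilde H^\pm_x/\tilde H_y^\pm\big).$$
This is a small analytic perturbation of $Z$, with first integrals $\tilde H^\pm$. Each pair above is joined by an orbit in each half-plane, and these two orbits form a hyperbolic crossing limit cycle. The number of cycles is at least
$$\sum_id_i\Big(\frac{\beta_i}{4d_i}\log_2n_i-\frac32n_i\Big)\ge\frac14\sum_i\beta_i\log_2n_i-3n=\frac14\sum_j\log_2e_j-6k^- .$$

If $\beta=\infty$, apply the construction to $G+\varepsilon t^m$, where $m$ is large and prime to $n$, and $\varepsilon$ is arbitrarily small. It gives at least $m/4-6k^-$ limit cycles, so the cyclicity is infinite. ∎

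### 2.7. Proof of Theorem A and its corollaries

It remains to prove the upper bound when $\beta<\infty$. Let $\tilde Z$ be close to $Z$. Its first integrals, normalized as in Section 1.2, give functions $\tilde F,\tilde G$ close to $F,G$ on a complex disc.

*Limit cycles are crossings of consecutive sheets.* Near the origin, the orbit arcs in the two half-planes are graphs over $x$, traversed in opposite directions. A crossing periodic orbit is a Jordan curve, so its successive intersections along $\Sigma$ alternate in direction. Left and right endpoints of its upper arcs therefore alternate, and these arcs join the first intersection to the second, the third to the fourth, and so on. The same holds for the lower arcs. Hence there are exactly two intersections $a<b$.

They satisfy $\tilde G(a)=\tilde G(b)$ and $\tilde F(a)=\tilde F(b)=h$, with $\tilde F<h$ on $(a,b)$. So $a,b$ are consecutive real solutions of $\tilde F=h$. We use the pairing of consecutive real sheets. At most $n^2$ cycles lie over critical values.

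*Boundary behavior.* For the unperturbed curve, $w_i-w_j$ is asymptotic to a nonzero multiple of $h^{\alpha_{ij}}$ as $h\to0$, with $1<\alpha_{ij}\le\beta/n$. For every $i$, the numbers $n\alpha_{ij}$ are the orders of $G(\zeta t)-G(t)$, with $\zeta^n=1$ and $\zeta\ne1$.

Choose $s$ so negative that, on the annulus $|\log|h|-s|\le11$,
$$\Big|\frac{h(w_i-w_j)'}{w_i-w_j}-\alpha_{ij}\Big|<\frac12,\qquad u_{ij}<u_{il}\ \text{ whenever }\ \alpha_{ij}>\alpha_{il}. \tag{10}$$
For $\tilde Z$ close enough to $Z$, the pair $(\tilde F,\tilde G)$ is an $n$-sheeted curve over $D=\{|h|<e^{s+11}\}$. It still satisfies (10), and its critical values are close to $0$. If $c$ is the real part of one of them, then $(c,s)$ is admissible. Moreover, $\chi_{c,s}(h)=1$ for every limit cycle in a small fixed neighborhood of the origin.

*Valence.* By (10), the differences $w_i-w_j$ trace over $\partial D$ closed curves with strictly increasing argument. Their total winding number about $0$ is at most $2n\beta$. Such a curve winds no more about any point $\omega$ than about $0$, as one sees by counting its intersections with the ray from $\omega$ pointing away from $0$. The argument principle, applied to $\prod_{i\ne j}(w_i-w_j-\omega)$, shows that the curve has valence $p=2n\beta$.

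*Total mass.* By (10), on the annulus the entry $v_r(i)$ corresponds to the $r$-th largest $\alpha_{ij}$. This exponent equals $\frac1n\#\{j\ge0:e_j>r\}$. Summing over $r$ and $i$ gives
$$\nabla\Psi=\Big(\sum_jW(\log e_j)\Big)\nabla\log|h|+O(1/|h|).$$
Consequently,
$$\int\Psi\Delta\chi_{c,s}\le2\pi\sum_jW(\log e_j)+C_n\le6\pi\sum_j(\log_2e_j)^2+C_n .$$
Apply Proposition 1 with $\varepsilon=1/(2n)$. Since $\varepsilon p=\beta\le\sum_j(\log_2e_j)^2$, Theorem A follows with $C=6\pi C_0+1$. ∎

*Proof of Corollary B.* The first assertion of (a) is immediate from Theorem A.

For $j\ge2k^+$, the number $e_j$ divides $2\gcd(k^+,k^-)$. If this is a power of two, (1) gives $\beta=2k^++2\ell-1$, which proves (b) and one implication in (a). Conversely, if an odd prime $q$ divides $k^+$ and $k^-$, then $F=x^{2k^-}$ and $G=x^{2k^+}+x^{2k^++q}$ define a focus with $\beta=\infty$.

If $V_2\ne0$, the exponents $2k^+$ and $2k^++1$ both occur in $G$. Thus $e_j=n$ for $j<2k^+$ and $e_j=1$ for $j>2k^+$, which gives (c). ∎

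*Proof of Corollary C.* By Lüroth's theorem, we may remove a common right composition factor and assume that $F,G$ generate $\mathbb R(t)$. If this identifies the two branches, the difference vanishes identically. Otherwise, no $w_i-w_j$ is constant, since the irreducible curve $(F,G)$ has distinct sheets and is not invariant under a vertical translation.

For each $\omega$, the product $\prod_{i\ne j}(w_i-w_j-\omega)$ is then a nonzero polynomial in $h$ of degree at most $nd$. So the curve has valence $nd$ over any large disc. At infinity, each $u_{ij}$ has slope at most $d/n+o(1)$ with respect to $\log|h|$. Hence, for $c$ the real part of a critical value and $s$ large,
$$\int\Psi\Delta\chi_{c,s}\le2\pi d\,W(\log n)+1 .$$
Apply Proposition 1 with $\varepsilon=1/n$ to the pairing that consists of the given pair on the given interval. ∎

## Appendix A: An inequality for partitions

**Lemma 4.** *Let $|\omega_i'|,|\omega_i''|\le\frac12$ on $[0,\infty)$, and let $S(\Pi)=\sum_i(W+\omega_i)(\log|\Pi(i)|)$. Then $S$ increases under coarsening. If $\Pi_\wedge$ is the common refinement of $\Pi$ and $\Pi'$, and $\Pi_\vee$ is their finest common coarsening, then*
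$$S(\Pi_\wedge)+S(\Pi_\vee)\ge S(\Pi)+S(\Pi').$$

*Proof.* Monotonicity holds because $W+\omega_i$ is increasing.

Fix a block of $\Pi_\vee$, of size $M=e^L$. All sums below run over this block. Let $r_i,r_i',m_i$ be the sizes of the blocks of $i$ in $\Pi,\Pi',\Pi_\wedge$, and put
$$x_i=\log\frac{r_i}{m_i}\ge0,\qquad y_i=\log\frac{r'_i}{m_i}\ge0,\qquad\iota_i=\log\frac{Mm_i}{r_ir'_i}\le L .$$
For any function $f$,
$$D_i(f):=f(L)+f(\log m_i)-f(\log r_i)-f(\log r'_i)=f(L)-f(L-\iota_i)+\int_0^{x_i}\!\!\int_0^{y_i}f''(\log m_i+x+y)\,dy\,dx .$$

Grouping the indices by blocks of $\Pi_\wedge$ gives $\sum e^{-\iota_i}\le M$. Since $e^{-\iota}-1+\iota\ge\iota^2/(2+L)$ for $\iota\le L$, we get
$$0\le\sum\iota_i^2\le(2+L)\sum\iota_i .$$
Therefore
$$\sum D_i(W)=\sum\big((2L+3)\iota_i-\iota_i^2+2x_iy_i\big)\ge\sum(\iota_i+2x_iy_i).$$

Next, $M\ge r_i+r_i'-m_i$. The mixed derivative of $\log(e^x+e^y-1)$ is at least $-1$ for $x,y\ge0$, so this function is at least $x+y-xy$. Hence $\iota_i\ge-x_iy_i$, and
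$$|D_i(\omega_i)|\le\tfrac12(|\iota_i|+x_iy_i)\le\tfrac12(\iota_i+3x_iy_i).$$
Since $\sum\iota_i\ge0$, it follows that $\sum D_i(W+\omega_i)\ge0$. Summing over the blocks of $\Pi_\vee$ proves the lemma. ∎

## Appendix B: Two facts from potential theory

**Lemma 5.** *If $w$ is holomorphic on a disc $B$ and takes every value at most $p$ times, then $u=\log|w|$ satisfies $\int_B|u-c|\le Cp|B|$ for some constant $c$, with $C$ absolute.*

*Proof.* Let $c$ be a median of $u$, and let $f=\min((u-c)^+,T)$. By the area formula, $\int_B|\nabla f|^2\le2\pi pT$. Since $f$ vanishes on half of $B$, the Sobolev–Poincaré inequality gives
$$\Big(|B|^{-1}\int_Bf^4\Big)^{1/2}\le CpT .$$
So $u\ge c+T$ on a proportion at most $Cp^2/T^2$ of $B$. The same argument applies to $c-u$. Integrating in $T$ finishes the proof. ∎

**Lemma 6.** *Let $V(x+iy)$ be a difference of subharmonic functions on the unit disc, even in $y$. Let $\mu=\Delta V$, and let $\chi\ge0$ be a test function. As $y\to0^+$ through a set of full measure,*
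$$2\int\chi(x)\,\partial_yV(x+iy)\,dx\to\int_{\mathbb R}\chi\,d\mu,\qquad\limsup\,2\int\chi(x)\,|\partial_yV(x+iy)|\,dx\le\int_{\mathbb R}\chi\,d|\mu| .$$

*Proof.* On a smaller disc, $V$ is the sum of an even harmonic function and
$$\frac1{4\pi}\int\log|(h-\zeta)(h-\bar\zeta)|\,d\mu(\zeta),\qquad h=x+iy .$$
The harmonic part does not contribute. Twice the $y$-derivative of the kernel has norm at most $1$ in $L^1(dx)$. For real $\zeta$ it is the Poisson kernel. For non-real $\zeta$ it tends to $0$ locally uniformly as $y\to0$. Both statements follow by dominated convergence. ∎
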